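\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\reef}[1]{(\ref{#1})}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{{\rm vol}_6}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}
\vspace*{2cm}
\begin{center}
{\bf \LARGE Smooth Superstars and\\[.3em] Dual Giant Gravitons}\\
\vspace{2cm} ABSTRACT
\end{center}
We study 1/8-BPS solutions of type IIB supergravity which approach
AdS$_5\times S^5$ and whose five-form flux comes from smeared dual giant
gravitons and smooth droplets. Without assuming any internal symmetry, we show
that their angular momenta are exactly the test-brane momenta integrated over
these sources, and that they have no closed timelike curves. We construct
smooth solutions with the mass, charges and $U(1)^3$ symmetry of every
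three-charge superstar, and others with any prescribed smooth distribution of
branes of sufficiently large size. The two-charge superstar is found to be
sourced by $N$ dual giants on a three-sphere. With three charges, the D3-brane
charge at the singularity leaves a definite part of the momentum unexplained.

\vfill \setcounter{page}{0}
\newpage

\section{Introduction}

Expanded branes give string theory a way to carry large charges without
concentrating them at a point. In AdS$_5\times S^5$, a graviton with large
momentum on the five-sphere can grow into a spherical D3-brane, either inside
the $S^5$ as a giant graviton \cite{giant} or inside AdS$_5$ as a dual giant
\cite{dual}. As test branes, $N$ dual giants behave like $N$ bosons in a
three-dimensional oscillator, and they reproduce the 1/8-BPS states built from
the scalars of the gauge theory \cite{ber,ms}. When the total momentum is of
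order $N^2$, their back reaction must be included.

Myers and Tafjord \cite{mt} took this step for the `superstars', the singular
BPS limits of the three-charge AdS$_5$ black holes \cite{bh}. They extracted a
density of giant gravitons from the Ramond-Ramond (RR) five-form, gave each
brane the momentum that it would have in empty AdS$_5\times S^5$, and recovered
the total momentum of the solution. They left open why a test-brane formula
should work in strong fields, whether general distributions of branes can be
realized, and whether the singularity can be removed.

For a single charge, these questions were settled by Lin, Lunin and Maldacena
\cite{llm}, who reduced the half-BPS problem to a linear equation. The
one-charge superstar is a coarse-grained ensemble which can be described with
either kind of giant \cite{sur,babel}. The explicit solution also shows that
closed timelike curves are excluded by the Pauli principle \cite{ctc}.

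Much less is known with several charges. The local geometry is fixed by a
K\"ahler potential obeying a nonlinear equation of sixth order \cite{kim,gkw},
and smooth solutions arise by removing `droplets' from ${\bf C}^3$ \cite{chen}.
Exact smooth examples with finitely many parameters were found in
ref.~\cite{clp}, where charged scalars break the $U(1)^3$ symmetry. General
sources have been treated by perturbative expansions in the 1/4-BPS sector
\cite{lunin}, by approximate superposition \cite{lin}, and in linearized gravity
\cite{choi}. To our knowledge, no exact momentum formula or causality theorem
has been available for general 1/8-BPS configurations.

Here we obtain both, without solving the nonlinear equation. We consider
geometries with K\"ahler potential $K$ which contain any number of droplets and
any non-negative density of dual giants, and we call them `stars'. A test brane
at the point $z$ has angular momentum $N\,{\rm Re}\,z^i\pd_iK$ in the $i$-th
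plane. Our main result is that the angular momenta of every star are
\beq
P_i=N^2\int z^i\pd_iK\,d\nu\qquad\mbox{(no sum on $i$)},
\label{main}
\eeq
where $N d\nu$ is the distribution of D3-brane charge, defined precisely below.
When the star is rotationally invariant, this says that each giant graviton
carries one unit of momentum for each unit of flux lying beyond it. This is the
exact form of the rule used in ref.~\cite{mt}. The identity behind
eq.~\reef{main} also shows that no star has closed timelike curves. Further, we
prove that smooth stars exist with the charges of any three-charge superstar,
and with arbitrary smooth brane distributions of large size.

The paper is arranged as follows. Section 2 reviews the BPS geometries and
couples them to dual giants. In Section 3, we derive the momentum formula and
the causality result, and then examine the superstar singularities. In
Section 4, we construct smooth stars, and show that the equal-charge superstar
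is not the exterior of any $U(3)$-invariant one. Section 5 discusses the results
and their limits.

\section{Charged BPS geometries}

We set the AdS radius to one. The D3-brane tension and Newton's constant then
satisfy $T_3=N/2\pi^2$ and $4\pi G_{10}T_3=\pi^3/N$. The 1/8-BPS backgrounds
with ${\bf R}\times SO(4)$ symmetry and only the metric and five-form excited
take the form \cite{kim,gkw,chen}
\begin{align}
ds^2_{10}&=H^{-1/2}\left[-(dt-\omega)^2+d\Omega_3^2\right]
+H^{1/2}g_{i\bar j}\,dz^id\bar z^j,\label{metric}\\
B^{(4)}&=-\left[H^{-1}(dt-\omega)+d^cK\right]\wedge d^3\Omega,\label{bfield}
\end{align}
with $F^{(5)}=dB^{(4)}+*dB^{(4)}$ and $d^c=\frac i2(\bar\pd-\pd)$. All of the
fields follow from $K$:
\beq
g_{i\bar j}=\pd_i\pd_{\bar j}K,\qquad \psi=e^u=\sqrt{\det g_{i\bar j}},\qquad
H=\Delta u,\qquad \omega=d^cu.
\eeq
Here $\nabla^i=g^{i\bar j}\nabla_{\bar j}$ and $\Delta=\nabla^i\nabla_i$.
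Indices on scalars denote covariant derivatives, and $|\pd u|^2=u^iu_i$. The
base has K\"ahler form $J=\frac12dd^cK$ and Ricci tensor $-2u_{i\bar j}$.

The Killing spinor equations are solved for any $K$ with $H>0$, and only the
Bianchi identity restricts $K$ further \cite{kim,gkw}. With a suitable
orientation, $*dB^{(4)}=(dt-\omega)\wedge d\omega\wedge J-*_6dH$, and so
\beq
dF^{(5)}=4\sigma\,\vol,\qquad \sigma\equiv-\Delta H-H^2+u_i{}^ju_j{}^i.
\label{sigma}
\eeq
The equation of refs.~\cite{kim,gkw} is $\sigma=0$. We will allow $\sigma\ge0$.
One D3-brane carries flux $4\pi^3/N$, so eq.~\reef{sigma} describes $Nd\nu$
branes wrapped on the $S^3$ and at rest in the base, where
\beq
d\nu=\sigma\,\vol/\pi^3.
\label{dnu}
\eeq

Let us confirm that the other field equations hold with this source. Use an
orthonormal frame in which $u_i{}^j$ is diagonal, with eigenvalues $\lambda_i$.
Let $\alpha,\beta$ label the $S^3$ and $a,b$ the real directions of the base,
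with $\lambda_a$ the eigenvalue belonging to the direction $a$. Let $v_a$ be the
components of $dH/(4\sqrt H)$ in an orthonormal frame of the base. The Ricci
tensor of eq.~\reef{metric} is
\begin{align}
H^{3/2}R_{\alpha\beta}&=(\Delta H+2H^2-4v^2)\,\delta_{\alpha\beta},\nonumber\\
H^{3/2}R_{00}&=-\Delta H+2\textstyle\sum_i\lambda_i^2+4v^2,\nonumber\\
H^{3/2}R_{ab}&=(-\Delta H-4H\lambda_a+2\lambda_a^2+4v^2)\,\delta_{ab}-8v_av_b,
\nonumber\\
H^{3/2}R_{0a}&=4(H-\lambda_a)J_{ab}v^b.
\end{align}
The five-form has frame components $F_{a0\alpha\beta\gamma}=4H^{-3/4}v_a
\eps_{\alpha\beta\gamma}$ and $F_{ab\alpha\beta\gamma}=2H^{-3/4}(\lambda_a-H)
J_{ab}\eps_{\alpha\beta\gamma}$, together with their duals. These give for
$(F^2)_{MN}/96$ the same four expressions, with $\Delta H$ replaced by
$\sum_i\lambda_i^2-H^2$. Hence
\beq
R_{MN}-\tfrac1{96}(F^2)_{MN}=H^{-3/2}\sigma\;{\rm diag}(-\eta_{\mu\nu},\,\delta_{ab}),
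\eeq
where $\mu,\nu$ run along the branes. Smeared D3-branes contribute precisely
this tensor, with coefficient $4\pi G_{10}T_3$ times their proper number
density. That density is $NH^{-3/2}\sigma/\pi^3$, so Einstein's equations hold.

In the action of a single wrapped brane, the Born-Infeld term cancels the first
term of eq.~\reef{bfield} up to second order in the velocity. This leaves the
Lagrangian $N\,d^cK(\dot z)+O(\dot z^2)$. Thus a brane at rest anywhere solves
its equations of motion, and its momentum conjugate to $\phi_i=\arg z^i$ is
$N\,{\rm Re}\,z^i\pd_iK$. These branes are the dual giants, seen in co-rotating
coordinates.

We now define a {\it star} to be a solution with the following properties.
\begin{itemize}
\item[(a)] The base is connected, and is obtained from ${\bf C}^3$ by removing
finitely many (possibly no) disjoint compact droplets with smooth boundaries.
On it, $K$ is smooth, $g_{i\bar j}>0$, $H>0$ and $\sigma\ge0$.
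\item[(b)] Both $K$ and $\psi$ are smooth up to each droplet boundary. There
$\psi$ has a simple zero, and $g_{i\bar j}=b\,\psi_i\psi_{\bar j}+O(\psi)$ for
some function $b>0$.
\item[(c)] For some $\delta>0$ and a real homogeneous quadratic polynomial $k$,
\beq
K=|z|^2-\log|z|^2+{\rm const}+\frac{k(z,\bar z)}{|z|^4}+O(|z|^{-2-\delta})
\label{asym}
\eeq
at large $|z|$, and the expansion may be differentiated six times.
\end{itemize}
The first two terms of eq.~\reef{asym} give AdS$_5\times S^5$, whose droplet is
the unit ball \cite{chen}. A dipole term has been removed by the choice of
origin.

Condition (b) makes the $S^3$ close off smoothly, as in ref.~\cite{chen}. In a
coframe containing $\pd\psi$, the cofactors of $g_{i\bar j}$ which enter
$\psi^j$ are all $O(\psi^2)$, like the determinant. Hence $\psi^j$ is smooth up
to the boundary, where $|\pd\psi|^2=1/b$. Using
$\Delta\psi=\psi^{-2}\pd_j(\psi^2\psi^j)$, we find that
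\beq
\psi E=\pd_j\psi^j,\qquad E\equiv H-|\pd u|^2,
\label{Edef}
\eeq
is also smooth there, and that $\psi^2H\to1/b$. The poles multiplying
$(d^c\psi)^2$ then cancel in eq.~\reef{metric}. The remaining pole combines with
the $S^3$ to give $d\varrho^2+\varrho^2d\Omega_3^2$, where $\varrho=H^{-1/4}$.

One family of potentials will serve for all of our explicit calculations. It is
the superstar base of ref.~\cite{gkw} with one function $Q(x)$ left free, and is
of the type studied in ref.~\cite{acg}. Take constants $q_i$ and coordinates $x$
and $m_i=\mu_i^2$ with $\sum m_i=1$, and define
\beq
h_i=x+q_i,\quad \Pi=h_1h_2h_3,\quad W=\Pi+Q,\quad
D=\Pi\sum\frac{m_i}{h_i},\quad p_i=h_im_i.
\eeq
The complex coordinates and the potential are
\beq
|z^i|^2=p_i\exp\int_x^\infty\frac{Q\,dx}{Wh_i},\qquad
K=\sum p_i-\int^x\frac{Q\,dx}{W}.
\label{family}
\eeq
With $\xi_i=\log|z^i|^2$, we have $dK=\sum p_i\,d\xi_i$, so that
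$p_i=z^i\pd_iK$. Using $\pd x/\pd p_i=\Pi/(Dh_i)$ and inverting
$\pd\xi_i/\pd p_j$, one finds the metric
$\pd p_i/\pd\xi_j=p_i\delta_{ij}+Qm_im_j/D$, with determinant
$p_1p_2p_3W/\Pi$. It follows that $u$ depends only on $x$, and that
\beq
u'=\frac{Q'}{2W},\qquad H=\frac{Q''}{2D},\qquad
\omega=\frac{Q'}{2D}\sum m_i\,d\phi_i .
\label{data}
\eeq
The volume element, integrated over the angles, is $\pi^3D\,dx\,dm_1dm_2$. On
functions independent of the angles, the gradient of $x$ acts as
$x^i\pd_i=(W/D)\,\pd_x$.

The superstar is the case $Q=x^2$, where $x=r^2$ and our $\phi_i$ is $\phi_i-t$
in the coordinates of ref.~\cite{mt}. As a check, $p_i=(r^2+q_i)\mu_i^2$ is the
equilibrium condition found there for dual giant probes. Expanding
eq.~\reef{family} at large $x$ gives $x\simeq|z|^2-1-\sum q_i|z^i|^2/|z|^2$, and
$K$ takes the form \reef{asym} with $k=\frac12\sum q_i(|z^i|^2-|z|^2)$. For a
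general star, we write
\beq
k=\sum_i j_i\left(|z^i|^2-|z|^2\right)+\mbox{terms charged under }U(1)^3.
\eeq
The angular momenta are read from the $1/r^2$ terms of the Kaluza-Klein gauge
fields, and so they are $U(1)^3$-invariant linear functions of $k$. The
superstar values $P_i=N^2q_i/2$ \cite{mt} fix these functions completely. Thus
for every star
\beq
P_i=N^2j_i,
\label{charges}
\eeq
and the BPS relation gives the mass $M=\sum P_i$.

\section{Weighing Goliath}

We wish to relate the coefficients $j_i$ at infinity to the sources in the
interior. This is possible because $\sigma$ is a double divergence. Define
\beq
T_{ij}=\frac{\nabla_i\nabla_j\psi}{\psi}=u_{ij}+u_iu_j,\qquad S_i=\nabla^jT_{ij}.
\eeq
Commuting derivatives and using the Ricci tensor of the base gives
$\nabla^ju_{ij}=H_i-2u_i{}^ju_j$. Therefore
\beq
S_i=H_i+Hu_i-u_i{}^ju_j.
\label{Sdef}
\eeq
We take one more divergence. Since $\nabla^iu_i{}^j=H^j$, the two terms
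$H^iu_i$ cancel, and what remains is
\beq
\nabla^i\nabla^j\left(\frac{\nabla_i\nabla_j\psi}{\psi}\right)=-\sigma.
\label{key}
\eeq
The current $S=S_idz^i$ has a direct meaning. Diagonalizing $u_i{}^j$, one sees
that $*dB^{(4)}$ restricted to a surface of constant $t$ equals
$-*_6(S+\bar S)$.

In our conventions, $\int\nabla^iS_i\,\vol=\frac12\oint\hat n^iS_i\,dA$, where
$\hat n$ is the unit normal. We therefore extend the measure \reef{dnu} to the
droplet boundaries by
\beq
d\nu=-\frac1{2\pi^3}\lim_{\psi\to0}\hat n^iS_i\,dA,\qquad
\hat n^i=\psi^i/|\pd\psi|.
\label{dropnu}
\eeq
We will see that the limit exists. It is complex in general, and $N$ times its
real part is the number of flux quanta through the boundary element. Since
$S_i\simeq\pd_i|z|^{-4}$ at infinity, the total measure is $\int d\nu=1$.

We need one more identity. Differentiating the definition of $E$ and comparing
with eq.~\reef{Sdef} gives
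\beq
\pd_i(\psi E)=\psi S_i-T_{ij}\psi^j.
\label{gradE}
\eeq
Near a droplet, $\psi T_{ij}\psi^j=\pd_i|\pd\psi|^2-\psi_{i\bar k}\psi^{\bar k}$
is smooth, while $dA$ on a level set of $\psi$ is $\psi^2$ times a smooth
density. Eq.~\reef{gradE} then shows that $\psi^2\psi^iS_i$ is smooth, so the
limit \reef{dropnu} is finite. It also follows that
$\hat n^iX^jT_{ij}\,dA=O(\psi)$ for any smooth vector $X$.

Now let $X=z^1\pd_1$ and $\theta=X^i\pd_iK$. Then $\nabla^i\theta=X^i$, and
$\nabla^iX^j=0$ because $X$ is holomorphic. Note that $X$ need not generate a
symmetry. Eq.~\reef{key} gives
\beq
\nabla^iI_i=-\theta\,\sigma,\qquad I_i=\theta S_i-X^jT_{ij}.
\label{current}
\eeq
We integrate over the base. The second term of $I_i$ drops out at the droplets,
and so
\beq
\int\theta\,d\nu=-\frac1{2\pi^3}\lim_{R\to\infty}\oint_{|z|=R}\hat n^iI_i\,dA.
\label{surface}
\eeq

It remains to evaluate the right-hand side. By eq.~\reef{asym}, the terms in
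$\hat n^iI_i$ which are linear in $k$ begin at order $R^{-5}$. Products of $k$
with other corrections, and the remainder, decay faster and do not contribute.
The limit is therefore its value in AdS$_5\times S^5$ plus a linear function of
$k$, which can be computed by linearizing about the flat base. The first piece
vanishes, by eq.~\reef{surface} itself, because in AdS$_5\times S^5$ we have
$\sigma=0$, and $\theta=|z^1|^2(1-|z|^{-2})$ is zero on the droplet.

For the second piece, set $K=|z|^2+\kappa$. To linear order,
$\sigma=-\frac12\Delta_0^3\kappa$ with $\Delta_0=\sum\pd_i\pd_{\bar i}$, and the
Green's function is
\beq
\Gamma=-\log|z|^2,\qquad \tfrac12\Delta_0^2\,\Gamma=|z|^{-4},\qquad
-\tfrac12\Delta_0^3\,\Gamma=\pi^3\delta^6(z).
\label{green}
\eeq
Take $\kappa=\Gamma*s$, where $s$ is real, smooth and compactly supported, with
vanishing zeroth and first moments. The multipole expansion gives
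\beq
k=\int\left[\,|\bar z\cdot w|^2-|z|^2|w|^2+{\rm Re}\,(\bar z\cdot w)^2\right]s(w)\,d^6w.
\label{multipole}
\eeq
Every $k$ arises in this way, and $j_1=\int|w^1|^2s$. The linearized form of
eq.~\reef{surface} says that the surface term is this same integral. Hence
$\int\theta\,d\nu=j_1$ for every star, and likewise in the other two planes.
Together with eq.~\reef{charges}, this proves eq.~\reef{main}. In particular,
{\it for a star without droplets, the total angular momentum is exactly the sum
of the test-brane momenta of its $N$ constituents.}

The result can be rephrased in terms of giant gravitons when $K$ is independent
of $\phi_i$. Then $p_i=z^i\pd_iK$ is real. It vanishes at $z^i=0$, increases
with $|z^i|$ outside the droplets, and is constant on each droplet boundary by
condition (b). So $p_i\ge0$, and
\beq
P_i=\int_0^\infty N\,ds\;N_>(s),
\label{giants}
\eeq
where $N_>(s)$ is the D3-brane charge located at $p_i>s$. The term $d^cK$ in
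eq.~\reef{bfield} sends $N\,ds$ units of flux through the product of the $S^3$
with an annulus $s<p_i<s+ds$. This is the flux with which ref.~\cite{mt} counts
giant gravitons. Thus {\it each giant carries a momentum equal to the D3-brane
charge lying beyond it}, however strong the fields are. For concentric half-BPS
droplets, eqs.~\reef{main} and \reef{giants} become the known counts of the
boxes of a Young diagram by rows and by columns \cite{llm,sur}.

The same identities control the causal structure. The metric \reef{metric} has
$g^{tt}=-H^{-1/2}E$. Taking the divergence of eq.~\reef{gradE}, the terms
$\psi^iS_i$ cancel and we obtain
\beq
\Delta(\psi E)=-\psi\left(\sigma+|T|^2\right)\le0,
\label{super}
\eeq
where $|T|^2$ is the squared norm of $T_{ij}$. For $\eps>0$, the function
$\psi E-\eps u$ has a strictly negative Laplacian, because $\Delta u=H>0$. Hence
it has no interior minimum. It tends to zero at infinity, and to $+\infty$ at
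the droplets since $\psi E$ is bounded there. So it is non-negative, and letting
$\eps\to0$ gives $\psi E\ge0$. As $E\simeq|z|^{-4}$ at infinity, the strong
maximum principle gives $E>0$ throughout the base.

The same argument in a thin collar $0<\psi\le\psi_0<1$ bounds $\psi E$ below by
its minimum on $\psi=\psi_0$. Therefore $g^{tt}=-(\psi^2H)^{-1/2}\,\psi E$ is
also negative where the $S^3$ shrinks. We conclude that {\it $t$ is a global
time function on every star, and so no star contains a closed causal curve.}
This includes all source-free bubbling geometries which satisfy (a)--(c).

We now turn to the superstars, which are singular and must be examined directly.
For the family \reef{family}, eq.~\reef{data} gives
$x^iu_i{}^ju_j=(W/D)\,u'\,\pd_x(Q'/2D)$. By eq.~\reef{Sdef}, the fraction of the
flux which crosses an element of a surface of constant $x$ is then
\beq
d\nu_x=-D\,x^iS_i\,dm_1dm_2
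=-\left(W\pd_xH+\frac{Q'^2\,\pd_xD}{4D^2}\right)dm_1dm_2.
\label{flux}
\eeq
For $Q=x^2$ this reduces to
\beq
d\nu_x=\frac{\Pi\,\pd_xD}{D^2}\,dm_1dm_2,
\label{superflux}
\eeq
which is positive and has unit total weight. We order the charges as
$q_1\ge q_2\ge q_3\ge0$ and follow the flux inwards to $x=-q_3$.

Suppose first that $q_2>q_3$. As $h_3\to0$, eq.~\reef{superflux} vanishes except
near $m_3=0$. There $D\simeq m_3h_1h_2+h_3c$ and $\pd_xD\simeq c$, where
$c=m_1h_2+m_2h_1$. Since
\beq
\int_0^\infty\frac{h_1h_2h_3\,c\;dm_3}{(m_3h_1h_2+h_3c)^2}=1,
\eeq
the limiting measure is $dm_1$ on the edge $m_1+m_2=1$. If instead
$q_1>q_2=q_3$, the limit is $dm_1dm_2/(1-m_1)$, which is again uniform in $m_1$
and lies at $p_2=p_3=0$. If all of the charges are equal, the flux ends at
$p_i=0$. In every case,
\beq
N^2\lim_{x\to-q_3}\int p_i\,d\nu_x=\frac{N^2}2(q_i-q_3)=P_i-\frac{N^2}{2}\,q_3.
\label{deficit}
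\eeq

Hence the superstar obeys eq.~\reef{main} precisely when $q_3=0$. In that case,
the charge beyond $p_1=q_1\mu_1^2$ is $N_>=N(1-\mu_1^2)=N\sin^2\theta_1$, where
$\mu_1=\cos\theta_1$. This is the test-brane relation which had to be assumed in
ref.~\cite{mt}.

For two charges, we also learn where the source is. At $x=0$ with $m_3>0$, the
function $H=1/D$ is finite, and eq.~\reef{family} shows that $|z^3|^2$ is $x$
times a smooth positive function. These are ordinary points of the plane
$z^3=0$, in agreement with the global AdS$_3$ throat found in
refs.~\cite{near}. The singularity is confined to the three-sphere
\beq
z^3=0,\qquad p_1/q_1+p_2/q_2=1,
\eeq
which carries all $N$ dual giants, spread uniformly in $m_1$, $\phi_1$ and
$\phi_2$. It is a counterpart in global AdS of the three-sphere distributions on
the Coulomb branch \cite{coulomb}.

\section{Dual Giant Stars}

Eq.~\reef{deficit} shows that dual giants at the singularity cannot supply all
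of the momentum of a three-charge superstar. We will now see that there are
nevertheless smooth stars with the same charges. We begin with equal charges.

A $U(3)$-invariant potential has the form \reef{family} with $h_i=x=p$, where
$p=\sum p_i$. Then $W=p^3+Q$ and $H=Q''/2p^2$, and with $\eta=\sum m_id\phi_i$
the base is
\beq
ds_6^2=\frac{p^2dp^2}{4W}+\frac W{p^2}\,\eta^2+p\,ds^2_{{\bf CP}^2},\qquad
\omega=\frac{Q'}{2p^2}\,\eta.
\eeq
Integrating eq.~\reef{flux} gives the fraction of the D3-brane charge inside a
given $p$,
\beq
\nu(p)=\frac{Q''}2-\frac{WQ'''}{4p^2}-\frac Z{4p^3}
=\left(\frac34Q'-\frac14pQ''+\frac Z{8p^2}\right)',\qquad Z\equiv Q'^2-2QQ''.
\label{nup}
\eeq
For constant $\nu$, this is equivalent to a first integral found in
ref.~\cite{gkw}. Given any $q>0$, choose $a\ge1+2q$ and
\beq
Q=p^2\left(1-\frac{2q}{p+a}\right),\qquad
H=\frac1{p^2}\left(1-\frac{2qa^2}{(p+a)^3}\right).
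\label{example}
\eeq
Both functions are positive for $p>0$. The bracket in eq.~\reef{nup} becomes
\beq
p-\frac{3q}2+\frac{q(5a^2-2a+q)}{2(p+a)^2}+\frac{qa(a+q-a^2)}{(p+a)^3}
-\frac{3q^2a^2}{2(p+a)^4},
\eeq
and differentiating twice yields
\beq
\nu'=\frac{3q\left[(5a^2-2a+q)\,p^2+6a(a^2+q)\,p+a^2(a^2+2a-5q)\right]}{(p+a)^6}.
\label{density}
\eeq
All three coefficients are positive for $a\ge1+2q$, so condition (a) holds. At
$p=0$, the function $W/p^2=dp/d\log|z|^2$ is smooth and positive, and
$\psi=\sqrt W/|z|^3$ has a simple zero. So there is a round droplet satisfying
(b). It holds a fraction $\nu(0)=(1-2q/a)(1-q/a^2)$ of the flux. Finally, the
equal-charge superstar is $Q=(p-q)^2$ in this coordinate. Eq.~\reef{example}
differs from it by a bounded rational function, so (c) holds with $j_i=q/2$.

We thus have a smooth star, in closed form, for every $q>0$. It also provides a
test of eq.~\reef{main}. Direct integration of eq.~\reef{density} gives
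$\int p\,\nu'dp=3q/2$ for all $a$, which is $\sum P_i/N^2$ as required.

To go beyond equal charges, we write $z=w/\sqrt\eps$ and
$K=|w|^2/\eps+\kappa(w)$. Expanding eq.~\reef{sigma} gives
\beq
\frac{d\nu}{d^6w}=-\frac{\Delta_0^3\kappa}{2\pi^3}+\eps\,{\cal N}(\kappa),
\label{scaled}
\eeq
where derivatives are now taken with respect to $w$. The nonlinear part
${\cal N}$ is a finite sum of terms. Each is a smooth function of $\eps$ and
$\eps\,\pd\bar\pd\kappa$, multiplied by at least two factors of
$\pd\bar\pd\kappa$ which share four further derivatives. Similarly, $H/\eps^2$
equals $\frac12\Delta_0^2\kappa$ plus $\eps$ times terms of the same kind with
two further derivatives.

Our first claim is that {\it for any $q_1,q_2,q_3>0$ there is a smooth
$U(1)^3$-invariant star with $P_i=N^2q_i/2$.} Choose $0<q<\min q_i$, and start
from the star \reef{example} with $a=1/\eps$. For $|w|\ge1$, eq.~\reef{family}
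shows that it has $\kappa=\Gamma+{\rm const}+O(\eps|w|^{-2})$, with the
corresponding bounds on derivatives. By eq.~\reef{density}, its density
$d\nu/d^6w$ exceeds $\eps c_0$ on the shell $1\le|w|\le2$, where $c_0>0$ is
independent of $\eps$ for small $\eps$.

The missing charges $c_i=(q_i-q)/2$ will be supplied by a light, distant halo.
Let $\rho\propto(1+\sum|w^i|^2/c_i)^{-9/2}$, normalized so that
$\int|w^i|^2\rho=c_i$. The rescaled density $\rho_R(w)=R^{-8}\rho(w/R)$ has the
same second moments, while its total weight $m_R$ is $O(R^{-2})$. Let $\chi$ be
a smooth radial function which vanishes for $|w|\le1$ and equals one for
$|w|\ge2$. We add $\eps\gamma$ to $\kappa$, where
\beq
\gamma=\chi\,\left(\Gamma*\rho_R-m_R\,\Gamma\right).
\eeq
On the shell, $\gamma$ and its first six derivatives are $O(R^{-2}\log R)$. Fix
$R$ so large that $|\Delta_0^3\gamma|/2\pi^3<c_0/2$ there. Outside the shell,
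$-\Delta_0^3\gamma/2\pi^3=\rho_R$, which is bounded below by a positive multiple
of $|w|^{-9}$.

Since $\gamma=O(|w|^{-2})$, the nonlinear term of eq.~\reef{scaled} changes only
by $O(\eps^2|w|^{-10})$. Hence the density remains positive for $|w|\ge1$ once
$\eps$ is small. The metric also remains positive there, and so does
$H=\eps^2|w|^{-4}(1+O(\eps))$. Nothing changes for $|w|\le1$, which contains the
droplet. Finally, the multipole expansion \reef{multipole} gives condition (c)
with $j_i=q/2+c_i=q_i/2$, and the claim follows.

Our second claim is that the distribution itself can be prescribed. {\it Let
$\rho\ge0$ be any smooth, compactly supported function on ${\bf C}^3$ with
$\int\rho=1$ and $\int w\rho=0$. For all sufficiently small $\eps$, there is a
smooth star without droplets with $d\nu=\rho\,d^6w$, up to a shift of the origin
of $w$ by $O(\eps)$.} Writing $\kappa=\Gamma*s$, we must solve
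\beq
s=\rho-\eps\,{\cal N}(\Gamma*s).
\label{fixed}
\eeq
Let $\langle w\rangle=1+|w|$. We use the Banach space of functions bounded by a
multiple of $\langle w\rangle^{-8}$, with the same bound on their
scale-invariant $C^{0,\alpha}$ norms on balls of radius $\langle w\rangle/4$.
For $1\le l\le5$, the kernel $\nabla^l\Gamma=O(|w|^{-l})$ is locally integrable
in six dimensions, which gives
\beq
|\nabla^l(\Gamma*s)|\le C\,\|s\|\,\langle w\rangle^{-l}.
\label{bounds}
\eeq
The interior Schauder estimate for $\Delta_0^3$ on these balls extends the bound
to $l=6$, including the H\"older norm. By the structure of ${\cal N}$, the map
$s\mapsto{\cal N}(\Gamma*s)$ is then bounded and Lipschitz on the ball
$\|s-\rho\|\le1$, uniformly for small $\eps$. So the right-hand side of
eq.~\reef{fixed} is a contraction of this ball, and it has a fixed point. The
metric $\delta_{i\bar j}+\eps\kappa_{i\bar j}$ is positive, and elliptic
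regularity makes $\kappa$ smooth. Further, eq.~\reef{green} gives
$H/\eps^2=|w|^{-4}*\rho+O(\eps\langle w\rangle^{-4})$. The first term is bounded
below by a positive multiple of $\langle w\rangle^{-4}$, so $H>0$.

It remains to check condition (c). By eq.~\reef{key}, ${\cal N}$ is the
divergence of a vector of order $|w|^{-7}$, and so $\int s=\int\rho=1$. Hence
$\kappa=\Gamma+O(|w|^{-1})$. Now ${\cal N}(\Gamma)=0$ at large $|w|$, since
$\kappa=\Gamma$ is AdS$_5\times S^5$. This improves the decay of $s$ to
$O(|w|^{-9})$. The multipole expansion of $\Gamma*s$ is therefore valid through
second order, with a remainder $O(|w|^{-2-\delta})$ for any $\delta<1$. The
dipole moment is $O(\eps)$, and we remove it by shifting the origin and dropping
a pluriharmonic term from $K$. This establishes the claim. Eqs.~\reef{main} and
\reef{bounds} give the charges of these stars as
\beq
P_i=N^2\left(\frac1\eps\int|w^i|^2\rho\,d^6w+O(1)\right).
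\eeq

The stars \reef{example} agree with the superstar only asymptotically. One might
hope to keep the superstar exactly outside some radius and replace only its
core. However, {\it no $U(3)$-invariant star has $Q=(p-q)^2$ at large $p$ with
$q>0$.} Such a star would have either one round droplet or none, and in both
cases $p$ runs over $(0,\infty)$. With a droplet, $Q=Ap^2+O(p^3)$ with $A>0$.
Without one, $Q=H(0)\,p^4/6+O(p^5)$. Since $Q''>0$, we have $Q>0$ for all $p>0$.

Define $Y=2WQ'''/p+3Z/p^2$. We have $Z'=-2QQ'''$, and differentiating
eq.~\reef{nup} gives $Y'=6pQ'''-8p\nu'$. Eliminating $Q'''$,
\beq
-Z'=\frac{pQ}W\,Y-\frac{3Q}{pW}\,Z,\qquad
-Y'=8p\,\nu'+\frac9W\,Z-\frac{3p^2}W\,Y.
\label{system}
\eeq
In the superstar region $Y=Z=0$. Regard eq.~\reef{system} as a linear system to
be integrated inwards. Its source and its off-diagonal coefficients are
non-negative, so $Y\ge0$ and $Z\ge0$ for all $p>0$.

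Without a droplet, $Z\simeq-\frac29H(0)^2p^6$ is negative near the center, which
is a contradiction. With a droplet, $3p^2/W$ is bounded. So if $Y$ is positive
anywhere, it stays bounded away from zero as $p\to0$. But the expansion of $Q$
gives $Z=O(p^3)$ and $Y=O(p)$, and therefore $Y$ vanishes identically.
Eq.~\reef{system} then forces $Z=0$, and so $Q'''=0$. Hence $Q=(p-q)^2$
everywhere, contradicting $Q(0)=0$.

\section{Discussion}

We have shown that the agreement found in ref.~\cite{mt} between the momentum of
a geometry and that of its branes extends to all stars, with three charges and
no internal symmetry. The reason is the double-divergence form \reef{key} of the
Bianchi identity. The argument has a precedent in K\"ahler geometry. Up to a
constant, $\sigma$ is the gradient of the functional $E_1$ of Chen and Tian, and
on a compact manifold its integrals against holomorphy potentials are
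Futaki-type invariants \cite{ct}. Eq.~\reef{main} is a noncompact analogue, in
which the invariant is an R-charge. The causality result extends the half-BPS
statements of refs.~\cite{ctc}, with the positivity of the brane density taking
the place of the Pauli bound.

The probe analysis of ref.~\cite{mt} found no reason for the superstar source to
expand in the AdS directions. Our results are consistent with this, since dual
giants at rest feel no force. They show that expanded sources are nevertheless
available for all positive values of the three charges, and that these give
smooth and causal geometries.

The status of the three-charge singularity itself remains open. By
eq.~\reef{current}, the momentum missing from eq.~\reef{deficit} is carried into
the singularity by the term $X^jT_{ij}$, which vanishes at a droplet. It may
represent an unresolved mixture of intersecting giant gravitons, as proposed in
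ref.~\cite{mt}, and we have not shown that it is unphysical. Our obstruction to
a smooth core applies only to equal charges and $U(3)$-invariant interiors.

There are other limits to the analysis. We have worked in classical supergravity
with smeared branes, and with bases contained in ${\bf C}^3$ whose droplets obey
condition (b). The constructions of Section 4 all contain explicit branes, and
we have not proved that each can be approximated by source-free geometries with
many small droplets. Nor have we shown that a prescribed distribution can be
realized when its size is comparable to the AdS radius.

The same K\"ahler equation governs the 1/8-BPS bubbles of eleven-dimensional
supergravity, with a base of complex dimension four \cite{gkw}. Since
eqs.~\reef{key} and \reef{super} hold in any dimension, we expect similar
results for dual giant M2-branes once the boundary conditions are adapted.

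\end{document}
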